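\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathbb G}
\newcommand{\Om}{\Omega}

\def\phi{\varphi}
\def\O{\mathcal O}
\def\M{\mathcal M}
\def\diag{\operatorname{diag}}
\def\ord{\operatorname{ord}}
\def\rank{\operatorname{rank}}
\def\tr{\operatorname{tr}}

\title[Lifting to the spectral ball]
{Lifting to the spectral ball by translation of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Nikolov-Pflug-Thomas reduction of the Nevanlinna-Pick and
Carath\'eodory-Fej\'er problems on $\Om_3$ to interpolation in $\G_3$
is derived from the companion matrix by a variable translation of the
spectrum. A short construction of Nevanlinna-Pick liftings in every
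dimension is also given.
\end{abstract}

\maketitle

We write $\D$ for the unit disc and $\M_n$ for the space of complex
$n\times n$ matrices. For $A\in\M_n$ let
$\sigma(A)=(\sigma_1(A),\dots,\sigma_n(A))$ consist of the elementary
symmetric functions of its eigenvalues. The \textit{spectral ball} and
the \textit{symmetrized polydisc} are
$$
\Om_n:=\{A\in\M_n:\text{all eigenvalues of $A$ lie in }\D\},\qquad
\G_n:=\sigma(\Om_n).
$$

\section{The Nevanlinna-Pick problem}

A \textit{lifting} of $\phi\in\O(\D,\C^n)$ is a mapping
$\psi\in\O(\D,\M_n)$ with $\sigma\circ\psi=\phi$. Equivalently,
$\det(tI-\psi(\zeta))$ is equal to
$$
P(\zeta,t):=t^n-\phi_1(\zeta)t^{n-1}+\dots+(-1)^n\phi_n(\zeta).
$$
To transfer Nevanlinna-Pick interpolation from $\Om_n$ to $\G_n$, one
has to answer the following question.
\smallskip

\noindent\textit{Let $\alpha_1,\dots,\alpha_m\in\D$ be distinct and let
$\phi(\alpha_j)=\sigma(A_j)$, $1\le j\le m$. When does $\phi$ have a
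lifting $\psi$ with $\psi(\alpha_j)=A_j$ for all $j$?}
\smallskip

Since $\Om_n=\sigma^{-1}(\G_n)$, every lifting of a mapping into $\G_n$
takes its values in $\Om_n$. So nothing is lost by allowing arbitrary
$\phi\in\O(\D,\C^n)$ and $A_j\in\M_n$, and we do so throughout.

Recall that a matrix is \textit{cyclic} if it has a cyclic vector. This
holds exactly when its eigenspaces are one-dimensional, and exactly when
it is similar to its companion matrix. For cyclic $A_j$ the lifting
always exists (see \cite{AY,Cos}). Thomas and Trao \cite[Section 4]{TT}
used a rescaled companion matrix to lift through one cyclic and one
non-cyclic matrix, when $n\le3$ or the latter has a single eigenvalue.
The full answer for $n=3$, Proposition \ref{np} below, is due to
Nikolov, Pflug and Thomas \cite[Proposition 3]{NPT}. They interpolate
four entries of the canonical forms of the $A_j$, solve for the last
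row, and compute the vanishing orders of the resulting expressions;
necessity is a separate calculation. The later proofs \cite{NTT,And},
which reach larger $n$, are discussed before Proposition \ref{all}.

Our point is that the matrix of Thomas and Trao suffices for arbitrary
data in $\M_3$. For $x\in\O(\D)$, \textit{translation by $x$} will mean
the substitution
$$
\psi\mapsto\psi-xI,\qquad P(\zeta,t)\mapsto P(\zeta,t+x(\zeta)),\qquad
A_j\mapsto A_j-x(\alpha_j)I.
$$
It turns a lifting problem into an equivalent one, and it can move all
the multiple eigenvalues to $0$ at once. The lifting conditions need not
be recomputed, because they only express the order of a zero of $P$ as a
function of two variables.

\begin{proposition}\label{np}
Let $A_1,\dots,A_m\in\M_3$. Suppose that $A_j=\lambda_jI$ for $j\le k$,
that $A_j$ is neither scalar nor cyclic and has the multiple eigenvalue
$\lambda_j$ for $k<j\le l$, and that $A_j$ is cyclic for $j>l$. Let
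$\phi\in\O(\D,\C^3)$ satisfy $\phi(\alpha_j)=\sigma(A_j)$ for all $j$.
Then $\phi$ has a lifting with $\psi(\alpha_j)=A_j$ for all $j$ if and
only if, at the point $\alpha_j$,

\noindent$\bullet$ $\phi_2'=2\lambda_j\phi_1'$,
$\ \phi_3'=\lambda_j^2\phi_1'$ and
$\ \phi_3''-\lambda_j\phi_2''+\lambda_j^2\phi_1''=0$ when $j\le k$;

\noindent$\bullet$ $\phi_3'-\lambda_j\phi_2'+\lambda_j^2\phi_1'=0$ when
$k<j\le l$.
\end{proposition}

\begin{corollary}
If these matrices lie in $\Om_3$, then they are the values at
$\alpha_1,\dots,\alpha_m$ of some $\psi\in\O(\D,\Om_3)$ exactly when
some $\phi\in\O(\D,\G_3)$ takes the values $\sigma(A_j)$ there and
satisfies the conditions above.
\end{corollary}

\begin{proof}[Proof of Proposition \ref{np}]
For $j\le l$ put $\rho_j=\rank(A_j-\lambda_jI)$, which is $0$ for
$j\le k$ and $1$ otherwise. The two sets of conditions say that
$P_\zeta=P_{\zeta t}=P_{\zeta\zeta}=0$, respectively $P_\zeta=0$, at
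$(\alpha_j,\lambda_j)$. As $\lambda_j$ is a root of $P(\alpha_j,\cdot)$
of multiplicity at least $3-\rho_j$, they mean that
$$
P\text{ vanishes at }(\alpha_j,\lambda_j)
\text{ to order at least }3-\rho_j,\qquad j\le l.
$$
The change of coordinates $(\zeta,t)\mapsto(\zeta,t+x(\zeta))$ preserves
orders of vanishing. Translating by a polynomial $x$ with
$x(\alpha_j)=\lambda_j$, we may therefore assume that all $\lambda_j=0$.
Then $\rank A_j=\rho_j$, and the conditions become
\begin{equation}\label{ord}
\ord_{\alpha_j}\phi_i\ge i-\rho_j,\qquad i=1,2,3,\quad j\le l.
\end{equation}

They are necessary. Indeed, $\phi_i$ is a sum of $i\times i$ minors of
$\psi$, and in each of these, constant row operations make $i-\rho_j$
rows vanish at $\alpha_j$.

Conversely, assume \eqref{ord}. Put $u=\prod_{j\le k}(\zeta-\alpha_j)$,
$v=\prod_{j\le l}(\zeta-\alpha_j)$ and
\begin{equation}\label{comp}
\psi=\begin{pmatrix}0&v&0\\0&0&u\\
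\phi_3/(uv)&-\phi_2/u&\phi_1\end{pmatrix}.
\end{equation}
This is the companion matrix of $P$ conjugated by $\diag(1,v,uv)$. By
\eqref{ord} it is holomorphic, hence a lifting of $\phi$. Again by
\eqref{ord}, $\psi(\alpha_j)=0$ for $j\le k$, while for $k<j\le l$
exactly one column of $\psi(\alpha_j)$, the last, is non-zero. For $j>l$
the matrix $\psi(\alpha_j)$ is cyclic. Two matrices with the same
characteristic polynomial are similar if both have rank one or both are
cyclic. Thus $\psi(\alpha_j)$ is similar to $A_j$ for every $j$.

We conclude as in \cite{AY}. Invertible matrices have logarithms, so
$A_j=e^{-X_j}\psi(\alpha_j)e^{X_j}$ for some $X_j\in\M_3$. Take a matrix
polynomial $X$ with $X(\alpha_j)=X_j$ and replace $\psi$ by
$e^{-X}\psi e^X$.
\end{proof}

\begin{remark*}{\rm
The lifting just obtained is cyclic outside
$\{\alpha_1,\dots,\alpha_l\}$. It is bounded whenever $\phi$ is, since
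$x,u,v,X$ are polynomials and $uv$ has no zeros on $\partial\D$.}
\end{remark*}

The remainder of this section is not needed for $n=3$. For general $n$,
Nikolov, Thomas and Tran \cite{NTT} characterized the existence of local
liftings, and Andrist \cite{And} passed from local to global liftings by
an Oka principle of Forstneri\v c. An explicit global lifting is given
in \cite{NTT} for $n\le5$. It alters the last row of a bidiagonal matrix
by means of Newton's interpolation formula; the verification goes case
by case, and the scheme fails for $n\ge6$. We borrow this shape of
matrix, but group the eigenvalues by invariant factors instead of
keeping equal ones together. It then works for every $n$, with no cases.

Let $\Delta_i(A)\in\C[t]$ be the monic greatest common divisor of the
$i\times i$ minors of $tI-A$, and let $q_1\mid q_2\mid\dots\mid q_s$ be
the non-constant invariant factors of $A$. We use two standard facts:
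$\Delta_{n-\nu}(A)=q_1\cdots q_{s-\nu}$ for $0\le\nu<s$, and $A$ is
similar to any direct sum of cyclic matrices with characteristic
polynomials $q_1,\dots,q_s$.

\begin{proposition}\label{all}
Let $A_1,\dots,A_m\in\M_n$ and let $\phi\in\O(\D,\C^n)$ satisfy
$\phi(\alpha_j)=\sigma(A_j)$ for all $j$. Then $\phi$ has a lifting with
$\psi(\alpha_j)=A_j$ for all $j$ if and only if
\begin{equation}\label{div}
\Delta_{n-\nu}(A_j)\ \text{ divides }\
\partial_\zeta^\nu P(\alpha_j,\cdot),\qquad 1\le\nu<n,\quad 1\le j\le m.
\end{equation}
\end{proposition}

\begin{proof}
Differentiate $\det(tI-\psi(\zeta))$ row by row, $\nu$ times in $\zeta$.
Each determinant obtained retains $n-\nu$ rows of $tI-\psi(\zeta)$, and
Laplace expansion along these rows at $\zeta=\alpha_j$ gives
\eqref{div}.

Now assume \eqref{div}. For each $j$, with $q_1,\dots,q_s$ the invariant
factors of $A_j$, list the roots of $q_1$, then those of $q_2$, and so
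on, with multiplicities. This gives a list
$\lambda_{1j},\dots,\lambda_{nj}$ made of $s$ blocks. Choose polynomials
$x_i$ with $x_i=\lambda_{ij}+O((\zeta-\alpha_j)^n)$ for all $j$. For
$i<n$ let $u_i$ be the product of $\zeta-\alpha_j$ over those $j$ for
which a block ends at position $i$. Let $F$ be the bidiagonal matrix
with diagonal $x_1,\dots,x_n$ and superdiagonal $u_1,\dots,u_{n-1}$. A
bidiagonal matrix without zeros on the superdiagonal is cyclic, so
$F(\alpha_j)$ is similar to $A_j$.

Put $N_0=1$ and $N_i=(t-x_1)\cdots(t-x_i)$. These polynomials are monic
in $t$, so
\begin{equation}\label{newton}
P-N_n=c_1N_0+\dots+c_nN_{n-1}\quad\text{with }c_i\in\O(\D).
\end{equation}
The $(n,i)$ cofactor of $tI-F$ is $N_{i-1}u_i\cdots u_{n-1}$.
Subtracting $c_i/(u_i\cdots u_{n-1})$ from the $(n,i)$ entry of $F$, for
each $i$, therefore gives a matrix $\psi$ with $\det(tI-\psi)=P$. It
suffices to show that these quotients vanish at every $\alpha_j$. For
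then $\psi$ is holomorphic, $\psi(\alpha_j)=F(\alpha_j)$, and a
conjugation by $e^X$ finishes the proof as before.

Fix $i$ and $j$, and let position $i$ lie in the $h$-th block. The
denominator has order $s-h$ at $\alpha_j$. For $0\le\nu\le s-h$, apply
$\partial_\zeta^\nu$ to \eqref{newton} at $\alpha_j$. By the choice of
$x_1,\dots,x_n$, derivatives of $N_0,\dots,N_n$ do not contribute. The
left-hand side is $0$ if $\nu=0$, and is a multiple of
$q_1\cdots q_{s-\nu}$ otherwise. In either case it is divisible by
$N_i(\alpha_j,\cdot)$, which divides $q_1\cdots q_h$. On the right, all
terms after the $i$-th are divisible by $N_i(\alpha_j,\cdot)$ too. The
sum of the first $i$ terms has degree less than $i$, so it is zero. Its
coefficient of $t^{i-1}$ is $c_i^{(\nu)}(\alpha_j)$. Hence
$\ord_{\alpha_j}c_i>s-h$.
\end{proof}

For $n=2$, condition \eqref{div} concerns only the matrices
$A_j=\lambda_jI$ and reads
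$\phi_2'(\alpha_j)=\lambda_j\phi_1'(\alpha_j)$, as in
\cite[Proposition 1]{NPT}.

\section{The Carath\'eodory-Fej\'er problem}

The second reduction in \cite{NPT} comes from the following question.
\smallskip

\noindent\textit{Let $A,B\in\M_n$. When does $\phi\in\O(\D,\C^n)$ have a
lifting $\psi$ with $\psi(0)=A$ and $\psi'(0)=B$?}
\smallskip

Clearly one needs
\begin{equation}\label{jet}
\phi(\zeta)=\sigma(A+\zeta B)+O(\zeta^2).
\end{equation}
For cyclic $A$ this is enough, as Huang, Marcantognini and Young
\cite{HMY} proved. Indeed, let $\xi$ be a cyclic vector of $A$, and let
$K(\zeta)$ have the columns $(A+\zeta B)^i\xi$, $0\le i<n$. Near $0$,
$K^{-1}(A+\zeta B)K$ is a companion matrix (in column form), which by
\eqref{jet} differs from the companion matrix $C$ of $P$ by
$O(\zeta^2)$. Hence $\psi=gCg^{-1}$ works, where
$g=K(0)\exp(\zeta K(0)^{-1}K'(0))=K+O(\zeta^2)$.

If $A\in\M_3$ is not cyclic, a constant translation makes it either zero
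or of rank one.

\subsection{The case of a scalar base point}

Here the question is a special case of the one in Section 1.

\begin{proposition}\label{scalar}
A mapping $\phi\in\O(\D,\C^n)$ has a lifting with $\psi(0)=0$ and
$\psi'(0)=B$ if and only if
$\tilde\phi=(\phi_1/\zeta,\dots,\phi_n/\zeta^n)$ is holomorphic,
$\tilde\phi(0)=\sigma(B)$, and $\tilde\phi$ satisfies the conditions of
Proposition \ref{np} (for $n=3$) or of Proposition \ref{all} (for any
$n$) with $m=1$, $\alpha_1=0$, $A_1=B$.
\end{proposition}

\begin{proof}
The mappings with $\psi(0)=0$ and $\psi'(0)=B$ are the $\psi=\zeta\chi$
with $\chi\in\O(\D,\M_n)$ and $\chi(0)=B$. Since
$\sigma_i(\zeta\chi)=\zeta^i\sigma_i(\chi)$, such a $\psi$ lifts $\phi$
exactly when $\chi$ lifts $\tilde\phi$.
\end{proof}

Explicitly, one must have $\phi_i=\zeta^i\sum_{\nu\ge0}a_{i\nu}\zeta^\nu$
with $a_{i0}=\sigma_i(B)$, and nothing more if $B$ is cyclic. If $B$ is
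non-cyclic with multiple eigenvalue $\lambda$, the additional conditions
are:

\noindent$\bullet$ $a_{21}=\lambda a_{11}$ for $n=2$;

\noindent$\bullet$ $a_{21}=2\lambda a_{11}$, $a_{31}=\lambda^2a_{11}$
and $a_{32}-\lambda a_{22}+\lambda^2a_{12}=0$ for $n=3$, $B=\lambda I$;

\noindent$\bullet$ $a_{31}-\lambda a_{21}+\lambda^2a_{11}=0$ for $n=3$,
$B\neq\lambda I$.

\noindent These are the four criteria proved one by one in
\cite[Section 2.1]{NPT}.

\subsection{The case of a base point of rank one}

After a constant similarity we have
$$
A=\begin{pmatrix}0&0&0\\0&0&1\\0&0&\mu\end{pmatrix},\qquad\mu\in\C.
$$
For $B=(b_{ij})$ put
$$
p=b_{12},\qquad q=b_{31}-\mu b_{21},\qquad r=b_{32}-\mu(b_{22}-b_{11}).
$$
The next statement combines the two propositions of
\cite[Section 2.2]{NPT}. The normalization of $B$ and the correction
$c\zeta^2$ in its proof come from there. Translation again lets us use a
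rescaled companion matrix, and makes the necessity immediate.

\begin{proposition}\label{rankone}
Let $\phi\in\O(\D,\C^3)$ satisfy \eqref{jet}. It has a lifting with
$\psi(0)=A$ and $\psi'(0)=B$ if and only if
\begin{equation}\label{second}
\phi_3''(0)/2=pq+b_{11}(\mu b_{11}-r)
\end{equation}
and, in case $p=q=r=0$, also
\begin{equation}\label{third}
\phi_3'''(0)/3!=b_{11}\big(\phi_2''(0)/2-b_{11}(b_{22}+b_{33})\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{jet},
$\phi=(\mu+\zeta\tr B,\,(2\mu b_{11}-r)\zeta,\,0)+O(\zeta^2)$. So
\eqref{second} says that
$$
-P(\zeta,b_{11}\zeta)=\phi_3-b_{11}\zeta\phi_2
+b_{11}^2\zeta^2\phi_1-b_{11}^3\zeta^3
$$
equals $pq\zeta^2+O(\zeta^3)$, and \eqref{third} says that this function
has no $\zeta^3$ term. Translation by $b_{11}\zeta$ replaces $B$ by
$B-b_{11}I$ and preserves $p,q,r$ and \eqref{jet}. We may thus assume
that $b_{11}=0$, and the conditions become
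\begin{equation}\label{det}
\phi_3=pq\zeta^2+O(\zeta^3),\quad\text{and }\
\phi_3=O(\zeta^4)\ \text{ if }p=q=r=0.
\end{equation}
Replacing $\psi$ by $e^{-\zeta X}\psi e^{\zeta X}$ changes $B$ into
$B+AX-XA$. With $X$ and $F$ given by
$$
X=\begin{pmatrix}0&b_{13}&0\\0&0&0\\-b_{21}&-b_{22}&-b_{23}\end{pmatrix},
\qquad
F=\begin{pmatrix}0&p\zeta&0\\0&0&1\\
q\zeta&r\zeta&\mu+\zeta\tr B\end{pmatrix},
$$
the problem turns into that of finding a lifting $\psi=F+O(\zeta^2)$.

The first two columns of such a $\psi$ are divisible by $\zeta$, and by
$\zeta^2$ if $p=q=r=0$. Taking these factors out of $\phi_3=\det\psi$
gives \eqref{det}.

Conversely, assume \eqref{det}. The matrix
$$
\psi=\begin{pmatrix}0&v&0\\0&0&1\\w&-\phi_2&\phi_1\end{pmatrix}
$$
solves the problem as soon as $\phi_3=vw$ with holomorphic
$v=p\zeta+O(\zeta^2)$ and $w=q\zeta+O(\zeta^2)$. Such a factorization is
obtained by taking $v=p\zeta$ if $p\ne0$, or $w=q\zeta$ if $q\ne0$, or
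$v=\zeta^2$ if $p=q=0$ and $\phi_3=O(\zeta^4)$. There remains the case
$p=q=0\ne r$, where $\phi_3=O(\zeta^3)$. Translation by $c\zeta^2$ does
not affect the requirement $\psi=F+O(\zeta^2)$, and replaces $\phi_3$ by
$-P(\zeta,c\zeta^2)=\phi_3+cr\zeta^3+O(\zeta^4)$. A suitable $c\in\C$
brings us back to $\phi_3=O(\zeta^4)$.
\end{proof}

\begin{remark*}{\rm
The right-hand side of \eqref{second} equals
$\mu(b_{11}b_{22}-b_{12}b_{21})-(b_{11}b_{32}-b_{12}b_{31})$, the
expression used in \cite{NPT}. In the arXiv text of that paper,
\eqref{third} appears with $b_{33}$ in place of $b_{22}+b_{33}$, which
presupposes the normalization $b_{22}=0$ made in the proof there. The
example $\psi=A+\zeta I/2$ shows that $b_{22}$ is needed in general.}
\end{remark*}

\end{document}
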